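\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb{Z}}
\newcommand\Sn{\mathfrak{S}_n}
\newcommand\hecke{\mathcal{H}}
\newcommand\exc{\mathcal{E}}
\newcommand\zeros{\mathcal{Z}}
\newcommand\dom{\trianglerighteq}
\newcommand\qbin[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand\fl[1]{\lfloor #1\rfloor}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ann{Ann}
\DeclareMathOperator\inv{inv}

\title{RSK bases for permutation modules over arbitrary rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In characteristic zero, the permutations whose RSK-shape dominates $\lambda$
form a basis of the group ring of the symmetric group modulo the annihilator
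of the tabloids of shape $\lambda$. For every $\lambda$ we determine exactly
over which commutative rings this remains true, both for the group ring and
for the Hecke algebra. Over a field, the same criterion decides whether the
permutation module has the double centralizer property. It also decides in
which characteristics a product of determinantal ideals of a large generic
matrix is integrally closed.
\end{abstract}
\maketitle

\section{Introduction: the results and their arrangement}

This paper finds the exact range of validity of a basis theorem of Raghavan,
Samuel and Subrahmanyam. The question is posed in \S\ref{ss:question} and
answered in \S\ref{ss:answer}. The answer has other interpretations
(\S\ref{ss:equiv}) and consequences in invariant theory (\S\ref{ss:iapps}).
Its two halves are proved in \S\ref{s:nec} and \S\ref{s:suff}, which are
independent of each other, and are put together in \S\ref{s:proofs}.

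\subsection{A question about the base ring}\label{ss:question}
Let $\lambda=(\lambda_1,\lambda_2,\ldots)$ be a partition of $n$, padded with
zeros, and let $\dom$ be the dominance order. Put
\[
B(\lambda):=\{w\in\Sn \mid \text{RSK-shape}(w)\dom\lambda\}.
\]
By \cite[Theorem~2]{rss}, the set $B(\lambda)$ is a basis of $\mathbb{C}\Sn$
modulo the kernel of its action on tabloids of shape $\lambda$. It is shown in
\cite[\S5.3]{rss} that $\mathbb{C}$ may be replaced by $\Z$ or by any field of
characteristic $0$, but not by a field of characteristic $2$ when
$\lambda=(2,2)$. Doty and Nyman \cite{dn} proved that the kernel is a cell
ideal for the Hecke algebra over $\Z[v,v^{-1}]$ and for its semisimple
specializations. They too found the exception $(2,2)$.

Later work has given statements valid over all rings. Hook shapes are treated
by Bowman, Doty and Martin \cite{bdm} and by Doty \cite{doty}. Donkin
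\cite{donkin1,donkin2} treats direct sums of permutation modules whose shapes,
together with all their coarsenings, form a set closed upwards under
dominance. A single shape meets this condition only if it is a hook. This
leaves the following question.
\begin{quote}
Given an arbitrary $\lambda$, over which rings is $B(\lambda)$ a basis?
\end{quote}

\subsection{The criterion}\label{ss:answer}
Let $k$ be a commutative ring with a chosen unit $v$, and put $q=v^2$. Let
$\hecke_k$ be the Hecke algebra of $\Sn$ over $k$, with standard basis $T_w$,
and let $M^\lambda_k$ be its permutation module of shape $\lambda$
(\S\ref{s:setup}). For $v=1$ these are the group ring and the tabloid module.
Write $\Phi_m$ for the $m^{\text{th}}$ cyclotomic polynomial.

Define the \emph{exceptional set} $\exc(\lambda)$ to consist of the integers
$m$ with $2\le m\le\lambda_2$, other than those satisfying all three
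conditions
\begin{equation}\label{e:omit}
m\in\{2,\lambda_2\},\qquad \lambda_3<m,\qquad m\mid\lambda_1-\lambda_2+1 .
\end{equation}
For instance $\exc(2,2)=\{2\}$, $\exc(3,2)=\emptyset$, $\exc(7,4)=\{3\}$ and
$\exc(7,4,2)=\{2,3\}$.

\begin{theorem}\label{t:main}
Let $k$ be any commutative ring with a chosen unit $v$. The images of the
$T_w$, $w\in B(\lambda)$, span $\hecke_k/\Ann M^\lambda_k$. They form a basis
if and only if $\Phi_m(q)$ is a non-zero-divisor in $k$ for every
$m\in\exc(\lambda)$.
\end{theorem}

The spanning assertion comes directly from the arguments of \cite{rss}. The
new assertion is the second one. For the group ring it takes the following
form.

\begin{corollary}\label{c:group}
Let $k$ be a field of characteristic $p>0$. Then $B(\lambda)$ is a basis of
$k\Sn$ modulo the kernel of its action on tabloids of shape $\lambda$ if and
only if one of the following holds:
\begin{enumerate}
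\item[(a)] $\lambda_2<p$;
\item[(b)] $\lambda_2=p>\lambda_3$ and $p\mid\lambda_1+1$;
\item[(c)] $p=2$, $\lambda_2=3$, $\lambda_3\le1$ and $\lambda_1$ is even;
\item[(d)] $p=2$, $\lambda_2=4$, $\lambda_3\le1$ and $\lambda_1\equiv3\pmod4$.
\end{enumerate}
The shapes for which it is a basis over every commutative ring are the hooks
and the shapes $(2t+1,2,1^s)$ and $(6t+2,3,1^s)$, with $t\ge1$ and $s\ge0$.
\end{corollary}

\subsection{Cell ideals and double centralizers}\label{ss:equiv}
Call an ideal of $\hecke_k$ a \emph{cell ideal} if it is the span of the
Kazhdan--Lusztig elements $C_w$ whose RSK-shapes lie in some set of
partitions. Say that a module $M$ \emph{generates} a module $M'$ if $M'$ is
the sum of the images of the homomorphisms $M\to M'$. Let $x_\mu\in\hecke_k$
be the usual generator of $M^\mu_k$.

\begin{theorem}\label{t:equiv}
If $k$ is a field, the following are equivalent:
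\begin{enumerate}
\item the $T_w$, $w\in B(\lambda)$, give a basis of $\hecke_k/\Ann M^\lambda_k$;
\item $\Ann M^\lambda_k$ is a cell ideal;
\item $x_\mu\in\hecke_kx_\lambda\hecke_k$ for every $\mu\dom\lambda$;
\item $M^\lambda_k$ generates $M^\mu_k$ for every $\mu\dom\lambda$;
\item $M^\lambda_k$ has the double centralizer property: every linear
endomorphism of it that commutes with $\End_{\hecke_k}M^\lambda_k$ is given by
an element of $\hecke_k$;
\item $\Phi_m(q)\ne0$ in $k$ for every $m\in\exc(\lambda)$.
\end{enumerate}
\end{theorem}

\subsection{Consequences in invariant theory}\label{ss:iapps}
For $2\le d<n$, let $J(n,d)\subseteq k\Sn$ be the ideal generated by the
antisymmetrizer on $d+1$ letters. It is the annihilator of
$(k^d)^{\otimes n}$. Let $\lambda(n,d)$ be the least partition in dominance
order with at most $d$ parts. Over $\mathbb{C}$, the single weight space
$M^{\lambda(n,d)}$ of the tensor space already has annihilator $J(n,d)$
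\cite[\S5.2]{rss}.

\begin{corollary}\label{c:tensor}
Over a field $k$ of characteristic $p>0$, with $v=1$, we have
$\Ann M^{\lambda(n,d)}_k=J(n,d)$ if and only if $p>\lceil(n-1)/d\rceil$, or
$p=d=2$ and $n\in\{5,7\}$.
\end{corollary}

Next let $X$ be a generic $r\times s$ matrix over a field $k$, with
$\lambda_1\le\min(r,s)$. Let $I_t\subseteq k[X]$ be the ideal of its
$t$-minors and $I_t^{(j)}$ the $j^{\text{th}}$ symbolic power. Put
$I^\lambda:=I_{\lambda_1}I_{\lambda_2}\cdots$ and
$\gamma_t(\lambda):=\sum_i\max(\lambda_i-t+1,0)$. The equality
\begin{equation}\label{e:dep}
I^\lambda=\bigcap_{t=1}^{\lambda_1} I_t^{(\gamma_t(\lambda))}
\end{equation}
is due to De Concini, Eisenbud and Procesi \cite{dep} in characteristic $0$.
Bruns and Vetter \cite[Chapter~10]{bv} extended it to characteristics
exceeding $\min(\lambda_i,r-\lambda_i,s-\lambda_i)$ for all $i$, and it is
known to fail for $I_2^2$ in characteristic $2$. In every characteristic the
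right side is the integral closure of $I^\lambda$ \cite[Theorem~1.3]{bruns}.

\begin{corollary}\label{c:det}
Let $k$ have characteristic $p>0$. If one of \textup{(a)--(d)} of
Corollary~\ref{c:group} holds, then \eqref{e:dep} holds. If none of them
holds, then \eqref{e:dep} fails whenever $r,s\ge n$. In particular, for
$j\ge2$ and $r,s\ge tj$, the power $I_t^j$ is integrally closed if and only if
$p>t$.
\end{corollary}

\subsection{Comments on the proofs}
Necessity (\S\ref{s:nec}) is a divisibility argument. If $B(\lambda)$ is a
basis, then an element that acts divisibly on $M^\lambda$ must do so on every
$M^\mu$ with $\mu\dom\lambda$. We test this on an element that antisymmetrizes
the first few columns of $\lambda$ and symmetrizes the remaining letters. The
device is in the spirit of James's column removal \cite{james}.

Sufficiency (\S\ref{s:suff}) is reduced to two rows. There we use the action
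of quantum $\mathfrak{sl}_2$ on tensor space \cite{jimbo}, and a weak form of
the filtration of tensor space by symmetric powers. The arithmetic that
appears is that of the carry patterns in Doty's description of submodules of
symmetric powers \cite{carry}.

For $v=1$, the sufficiency of $p>\lambda_2$ is implicit in earlier work: it
can be extracted from the Bruns--Vetter lemma \cite[Lemma~2.5]{bc}, or from
Wilson's diagonal form of inclusion matrices \cite{wilson}. The double
centralizer property of $\bigoplus_{\mu\dom\lambda}M^\mu_k$, which underlies
(4)$\Rightarrow$(5), is due to Donkin \cite{donkin1}. We include a short proof
of what is needed.

We do not compute the dimension of $\hecke_k/\Ann M^\lambda_k$ when the
criterion fails, nor do we settle \eqref{e:dep} for matrices smaller than
$n\times n$ in that case.

\section{Set up: permutation modules and the cell ideal}\label{s:setup}

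\subsection{The Hecke algebra}
The conventions are those of \cite{rss}. Thus $A=\Z[v,v^{-1}]$, modules are
right modules, and $\hecke$ has $A$-basis $T_w$, $w\in\Sn$. The generators
$T_i=T_{(i,i+1)}$ satisfy $(T_i-v)(T_i+v^{-1})=0$. The anti-automorphism
$T_w\mapsto T_{w^{-1}}$ is written $*$. A subscript $k$ denotes base change
from $A$ to $k$.

For a composition $\alpha$ of $n$, zero parts being allowed, let $W_\alpha$ be
the Young subgroup, and put
\[
x_\alpha:=\sum_{w\in W_\alpha}v^{\ell(w)}T_w,\qquad
y_\alpha:=\sum_{w\in W_\alpha}(-v)^{-\ell(w)}T_w,\qquad
M^\alpha:=x_\alpha\hecke .
\]

\subsection{Gaussian integers}\label{ss:gauss}
Put $[s]:=1+q+\cdots+q^{s-1}$ and $[s]!:=[1][2]\cdots[s]$. For a composition
$\alpha$, put $[\alpha]!:=\prod_i[\alpha_i]!$. We have
\begin{equation}\label{e:fact}
[s]!=\prod_{m\ge2}\Phi_m(q)^{\fl{s/m}} .
\end{equation}
When $k$ is a field, let $\zeros:=\{m\ge2\mid\Phi_m(q)=0\text{ in }k\}$. This
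set is totally ordered by divisibility. Indeed, in characteristic $0$ it has
at most one element. In characteristic $p$ its elements all have the form
$ep^i$, where $e$ is the multiplicative order of $q$. By \eqref{e:fact}, the
Gaussian binomial coefficient satisfies, for $0\le t\le s$,
\begin{equation}\label{e:lucas}
\qbin{s}{t}\ne0\text{ in }k
\iff (t\bmod m)\le(s\bmod m)\ \text{ for all }m\in\zeros .
\end{equation}

\subsection{Permutation modules as spaces of words}\label{ss:words}
The module $M^\alpha$ has an $A$-basis indexed by the words $u=u_1\cdots u_n$
of content $\alpha$, that is, with $\alpha_i$ letters equal to $i$. If $u'$ is
obtained from $u$ by exchanging the letters in places $i$ and $i+1$, then
\cite[\S3]{dj}
\[
uT_i=\begin{cases}
vu&\text{if }u_i=u_{i+1},\\
u'&\text{if }u_i<u_{i+1},\\
u'+(v-v^{-1})u&\text{if }u_i>u_{i+1}.
\end{cases}
\]
The generator $x_\alpha$ is the weakly increasing word $u^\alpha$. Every word
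is $u=u^\alpha T_g$ for a unique minimal coset representative $g$, and
$\ell(g)$ is the number $\inv(u)$ of inversions of $u$.

We recall four facts. The first three are in \cite[\S\S3--4]{dj}. The last is
due to Murphy \cite{murphy}; see also \cite[Chapters 3 and 4]{mathas}.
\begin{enumerate}
\item[(P1)] Rearranging the parts of $\alpha$ does not change $M^\alpha$ up to
isomorphism. The module of a concatenation of two compositions is induced from
the outer tensor product of their modules.
\item[(P2)] The bilinear form on $M^\alpha$ for which the words are
orthonormal satisfies $\langle\xi h,\eta\rangle=\langle\xi,\eta h^*\rangle$.
Hence the adjoint $\phi^\dagger$ of a homomorphism $\phi$ between permutation
modules is again a homomorphism.
\item[(P3)] $\End_\hecke M^\alpha$ is free over $A$, and its formation
commutes with base change.
\item[(P4)] For each partition $\mu$ there is a set $D_\mu\subseteq\Sn$,
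indexed by the standard tableaux of shape $\mu$, with two properties. First,
the elements $T_g^*x_\mu T_{g'}$, for all $\mu$ and all $g,g'\in D_\mu$, form
a basis of $\hecke$. Second, $M^\mu$ is spanned by the $x_\mu T_g$,
$g\in D_\mu$, together with the images of homomorphisms $M^\nu\to M^\mu$ with
$\nu\dom\mu$, $\nu\ne\mu$.
\end{enumerate}

\begin{lemma}\label{l:words}
Let $u\in M^\alpha$ be a word.
\begin{enumerate}
\item $ux_{(n)}=v^{\inv(u)}[\alpha]!\sum_{u'}v^{\inv(u')}u'$, where $u'$ runs
over all words of content $\alpha$.
\item If $u$ has a repeated letter, then $uy_{(n)}=0$. If $u$ is strictly
increasing, then $u$ occurs in $uy_{(n)}$ with coefficient $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $T_gx_{(n)}=v^{\ell(g)}x_{(n)}$ and
$T_gy_{(n)}=(-v)^{-\ell(g)}y_{(n)}$, so we may assume $u=u^\alpha$. Now
$x_{(n)}=x_\alpha\sum_gv^{\ell(g)}T_g$, summed over the minimal coset
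representatives, and
$u^\alpha x_\alpha=\sum_{w\in W_\alpha}q^{\ell(w)}u^\alpha=[\alpha]!\,u^\alpha$.
This proves (1).

If a letter is repeated, then $u^\alpha T_i=vu^\alpha$ for some $i$. So
$(v+v^{-1})u^\alpha y_{(n)}=0$, and $u^\alpha y_{(n)}=0$ because $M^\alpha$ is
free over $A$. If no letter is repeated, the $u^\alpha T_w$ are distinct
words.
\end{proof}

\subsection{The cell ideal}\label{ss:cell}
Let $J(\lambda)$ be the $A$-span of the Kazhdan--Lusztig elements $C_w$,
$w\notin B(\lambda)$. Put $N:=|B(\lambda)|=\sum_{\mu\dom\lambda}|D_\mu|^2$.
The $C$-basis is unitriangular with respect to the $T$-basis, so
\begin{equation}\label{e:split}
\hecke=J(\lambda)\oplus\bigoplus_{w\in B(\lambda)}AT_w .
\end{equation}

The ideal $J(\lambda)$ annihilates $M^\mu$ for every $\mu\dom\lambda$. We
recall the argument of \cite{rss}. It suffices to work over $\mathbb{Q}(v)$.
There $M^\mu$ is a direct sum of Specht modules $S^\nu$ with $\nu\dom\mu$
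\cite[\S4]{dj}. The module $S^\nu$ is isomorphic to the cell module of shape
$\nu$, and $C_w$ kills the latter unless RSK-shape$(w)\dom\nu$
\cite[\S8.3 and \S3.6]{rss}.

It follows that over any $k$ the $T_w$, $w\in B(\lambda)$, span
$\hecke_k/\Ann M^\lambda_k$, and that they form a basis exactly when
$\Ann M^\lambda_k=J(\lambda)_k$. Let $R$ be the matrix over $A$, with $N$
columns, of the representation map
\[
\bigoplus_{w\in B(\lambda)}AT_w\longrightarrow\End_AM^\lambda .
\]
Our problem is to decide when $R$ is injective over $k$.

\begin{proposition}\label{p:123}
Over a field, conditions \textup{(1)}, \textup{(2)} and \textup{(3)} of
Theorem~\ref{t:equiv} are equivalent, and they follow from \textup{(4)}.
\end{proposition}
\begin{proof}
We have just seen that (1) implies (2). Suppose (2) holds, and let
$\mu\dom\lambda$, with transpose $\mu'$. The element $y_{\mu'}$ is a unit
multiple of $C_w$, where $w$ is the longest element of $W_{\mu'}$, and this
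$w$ has RSK-shape $\mu$ \cite[\S4.1]{rss}. By the Gale--Ryser theorem, some
word of content $\lambda$ is a concatenation of strictly increasing blocks of
lengths $\mu'_1,\mu'_2,\ldots$. By Lemma~\ref{l:words}(2), $y_{\mu'}$ does not
kill this word. So no $\mu\dom\lambda$ is among the shapes that define the
cell ideal $\Ann M^\lambda_k$. Hence $\Ann M_k^\lambda=J(\lambda)_k$, which is
(1).

Let $\tau(h)$ be the coefficient of the identity in $h$. The form
$(h,h')\mapsto\tau(hh')$ on $\hecke_k$ is symmetric and non-degenerate. With
respect to it,
\[
\Ann M^\mu_k=(\hecke_kx_\mu\hecke_k)^\perp .
\]
So (3) says that $\Ann M^\lambda_k\subseteq\Ann M^\mu_k$ for all
$\mu\dom\lambda$. This clearly follows from (4), and it follows from (1)
because $J(\lambda)$ kills $M^\mu$. Conversely, (3) and (P4) give
$\dim\hecke_kx_\lambda\hecke_k\ge N$. Then $\Ann M^\lambda_k$ has codimension
at least $N$, and (1) holds.
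\end{proof}

\section{The criterion is necessary}\label{s:nec}

In this section $k$ is a field over which $R$ is injective, and $m\ge2$ is an
integer with $\Phi_m(q)=0$ in $k$. We show that $m\notin\exc(\lambda)$.

\subsection{Divisibility passes to dominating shapes}
The ring $A$ is factorial. Choose a prime factor $\pi\in A$ of $\Phi_m(q)$
that vanishes in $k$. The polynomials $\Phi_j(v^2)$ are square-free and
pairwise coprime. So by \eqref{e:fact} the exponent of $\pi$ in $[s]!$ is
$\fl{s/m}$.

\begin{lemma}\label{l:transfer}
Let $z\in\hecke$ and $t\ge0$. If $M^\lambda z\subseteq\pi^tM^\lambda$, then
$M^\mu z\subseteq\pi^tM^\mu$ for every $\mu\dom\lambda$.
\end{lemma}
\begin{proof}
Using \eqref{e:split}, write $z\equiv\sum_{w\in B(\lambda)}c_wT_w$ modulo
$J(\lambda)$. By hypothesis, $R$ maps the vector $(c_w)$ to a vector divisible
by $\pi^t$. Some $N\times N$ minor $\delta$ of $R$ is non-zero in $k$, and so
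is not divisible by $\pi$. By Cramer's rule $\pi^t$ divides each $\delta c_w$,
hence each $c_w$. Since $J(\lambda)$ kills $M^\mu$, the lemma follows.
\end{proof}

\subsection{The test elements}
\begin{proposition}\label{p:floor}
Let $i<j$ and $1\le r\le b\le\lambda_j$, and put $a:=b+\lambda_i-\lambda_j$.
Then
\begin{equation}\label{e:floor}
\fl{(a+r)/m}+\fl{(b-r)/m}\ \ge\ \fl{a/m}+\fl{b/m}.
\end{equation}
\end{proposition}
\begin{proof}
Put $c:=\lambda_j-b$. For a composition $\alpha$, let $\bar\alpha$ be the
composition with parts $\max(\alpha_s-c,0)$. Cut the places $1,\ldots,n$ into
consecutive blocks of lengths $\lambda'_1,\ldots,\lambda'_c$, followed by a
last block containing the remaining places. The first $c$ blocks have total
length $\sum_s\min(\lambda_s,c)$. Let $z\in\hecke$ be the product of the full
$y$-elements of the first $c$ blocks and the full $x$-element of the last
block. It acts on a word block by block.

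Let $u$ be a word of content $\lambda$ with $uz\ne0$. By
Lemma~\ref{l:words}(2), none of the first $c$ blocks of $u$ has a repeated
letter. So the letter $s$ occurs at most $\min(\lambda_s,c)$ times in these
blocks together. Comparing with their total length, we see that equality holds
for every $s$. Thus the last block of $u$ has content $\bar\lambda$, and
Lemma~\ref{l:words}(1) gives
\begin{equation}\label{e:div}
M^\lambda z\subseteq[\bar\lambda]!\,M^\lambda .
\end{equation}

Let $\alpha$ be obtained from $\lambda$ by adding $r$ to the $i^{\text{th}}$
part and subtracting $r$ from the $j^{\text{th}}$. Its decreasing
rearrangement dominates $\lambda$, and $\min(\alpha_s,c)=\min(\lambda_s,c)$
for all $s$. Let $u$ be the word whose first $c$ blocks are
$12\cdots\lambda'_1$, \ldots, $12\cdots\lambda'_c$ and whose last block is
$u^{\bar\alpha}$. It has content $\alpha$. By Lemma~\ref{l:words}, the
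coefficient of $u$ in $uz$ is $[\bar\alpha]!$.

By \eqref{e:div}, Lemma~\ref{l:transfer} and (P1), the exponent of $\pi$ in
$[\bar\alpha]!$ is at least that in $[\bar\lambda]!$. The compositions
$\bar\alpha$ and $\bar\lambda$ differ only in positions $i$ and $j$, where
they have the parts $a+r,\,b-r$ and $a,\,b$ respectively. This gives
\eqref{e:floor}.
\end{proof}

\subsection{Conclusion}\label{ss:necend}
If $m>\lambda_2$, there is nothing to prove. Suppose $m\le\lambda_2$. We
verify the three conditions \eqref{e:omit}.

Whenever $i<j$ and $\lambda_j\ge m$, we may take $b=m$ and $r=1$ in
\eqref{e:floor}. The inequality then says that $m\mid a+1$, that is,
\begin{equation}\label{e:cong}
\lambda_i-\lambda_j\equiv-1\pmod m .
\end{equation}
In particular $m\mid\lambda_1-\lambda_2+1$. If $\lambda_3\ge m$, then
\eqref{e:cong} holds for each of the pairs $(1,2)$, $(2,3)$ and $(1,3)$. This
gives $-2\equiv-1\pmod m$, which is absurd. So $\lambda_3<m$.

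Finally, suppose $m<\lambda_2$. Take $(i,j)=(1,2)$, $b=m+1$ and $r=2$. Then
$m\mid a$ by \eqref{e:cong}, and \eqref{e:floor} becomes $\fl{2/m}\ge1$. So
$m=2$. Thus \eqref{e:omit} holds, and $m\notin\exc(\lambda)$.\qed

\section{The criterion is sufficient}\label{s:suff}

In this section $k$ is a field and $\zeros$ is as in \S\ref{ss:gauss}. We show
that $M^\lambda_k$ generates every $M^\mu_k$, $\mu\dom\lambda$, provided that
$\zeros\cap\exc(\lambda)=\emptyset$.

\subsection{Operators on words in two letters}\label{ss:sl2}
Here we work over $A$, with words in the letters $1$ and $2$. Let
$\omega(u)$ be the number of $1$'s in $u$ minus the number of $2$'s. Define
\[
E(u):=\sum_{u=u'2u''}v^{\omega(u'')}\,u'1u'',\qquad
F(u):=\sum_{u=u'1u''}v^{-\omega(u')}\,u'2u'',
\]
the sums being over all factorizations of the indicated form. On words of
length two we have $E(11)=F(22)=0$ and
\begin{gather*}
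E(22)=F(11)=(21)+v^{-1}(12),\\
E(12)=(11),\quad E(21)=v\,(11),\qquad F(12)=(22),\quad F(21)=v\,(22).
\end{gather*}
These formulas show that $E$ and $F$ commute with $T_1$ in length two. As
$T_i$ preserves the content of places $i$ and $i+1$, they commute with
$\hecke$ in every length.

In $E^r(u)$, the $r!$ orders in which a given set of $r$ letters can be
changed contribute together a power of $v$ times $[r]!$. The same is true for
$F$. So $E^{(r)}:=E^r/[r]!$ and $F^{(r)}:=F^r/[r]!$ are $\hecke$-homomorphisms
defined over $A$.

Let $\iota_i$ be the linear map that inserts $(21)-v(12)$ into a word at
places $i$ and $i+1$. The inserted element is killed by $E$ and $F$, and both
its words have $\omega=0$. So $\iota_i$ commutes with $E$ and $F$, and hence
with all $E^{(r)}$ and $F^{(r)}$.

Define a linear form by $\sigma(u):=v^{\inv(u)}$. It vanishes on the image of
each $\iota_i$. Modulo these images, every word $u$ is congruent to
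$v^{\inv(u)}$ times the weakly increasing word of the same content. Therefore,
over $A$ and also over $k$,
\begin{equation}\label{e:ker}
\ker\bigl(\sigma|_{M^{(a,b)}}\bigr)=\sum_i\iota_i\bigl(M^{(a-1,b-1)}\bigr),
\end{equation}
where the right side is $0$ if $a$ or $b$ is $0$. In particular $E$ and $F$
preserve $\ker\sigma$. Evaluating on the word $1^a2^b$, we find that
$\sigma E=v^{1-b}[b]\,\sigma$ and $\sigma F=v^{1-a}[a]\,\sigma$ on
$M^{(a,b)}$. Consequently, for $r+s\le b$, we have up to a power of $v$
\begin{equation}\label{e:FE}
\sigma\bigl(F^{(s)}E^{(r+s)}(1^a2^b)\bigr)=\qbin{b}{r+s}\qbin{a+r+s}{s}.
\end{equation}

\subsection{Shapes with two rows}
\begin{lemma}\label{l:binom}
Let $a\ge b\ge r\ge1$, and suppose that $\zeros\cap\exc(a,b)=\emptyset$. Then
the right side of \eqref{e:FE} is non-zero in $k$ for some $s$ with
$0\le s\le b-r$.
\end{lemma}
\begin{proof}
We use \eqref{e:lucas}. An element $m>b$ of $\zeros$ imposes no condition on
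the first binomial coefficient. By hypothesis, an element $m\le b$ of $\zeros$
equals $2$ or $b$, and divides $a-b+1$. There are three cases.

\emph{No element of $\zeros$ is at most $b$.} Take $s=0$.

\emph{$b\in\zeros$.} Take $s=b-r$, so that the product is $\qbin{a+b}{b-r}$.
We have $a+b\equiv-1\pmod b$, and each $m\in\zeros$ is a divisor or a multiple
of $b$. For a divisor, $(a+b)\bmod m=m-1$. For a multiple,
$(a+b)\bmod m\ge b-1\ge b-r$. So the coefficient is non-zero.

\emph{$b\notin\zeros$, and $2$ is the only element of $\zeros$ below $b$.}
Then $a-b$ is odd and all elements of $\zeros$ are even. If $b$ is odd or $r$
is even, take $s=0$. Otherwise $b$ is even while $r$ and $a$ are odd. Then
$r<b$, and we take $s=1$. The product is $\qbin{b}{r+1}[a+r+1]$, which is
non-zero because $r+1$ is even and $a+r+1$ is odd.
\end{proof}

\begin{proposition}\label{p:two}
Under the hypotheses of Lemma~\ref{l:binom},
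\[
M^{(a+r,b-r)}_k=\sum_{s\ge0}F^{(s)}E^{(r+s)}M^{(a,b)}_k .
\]
In particular, $M^{(a,b)}_k$ generates $M^{(a+r,b-r)}_k$.
\end{proposition}
\begin{proof}
We use induction on $b$. Denote the right side by $G$. By \eqref{e:FE} and
Lemma~\ref{l:binom}, $\sigma$ does not vanish on $G$. So it suffices to show
that $G$ contains the kernel of $\sigma$ on $M_k^{(a+r,b-r)}$. If $r=b$, this
kernel is zero.

Let $r<b$. Any $m\in\zeros$ with $m\le b-1$ equals $2$ and divides $a-b+1$. So
$\zeros\cap\exc(a-1,b-1)=\emptyset$, and the induction hypothesis gives
\[
M^{(a+r-1,b-r-1)}_k=\sum_{s\ge0}F^{(s)}E^{(r+s)}M^{(a-1,b-1)}_k .
\]
Apply $\iota_i$, which commutes with the operators. We get
$\iota_i(M^{(a+r-1,b-r-1)}_k)\subseteq G$ for every $i$, and \eqref{e:ker}
finishes the proof.
\end{proof}

\subsection{Arbitrary shapes}
Generation is transitive, and it is preserved by outer tensor products and by
induction. So (P1) and Proposition~\ref{p:two} give the following rule.
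\begin{quote}
Suppose a composition $\alpha$ has two parts $a\ge b$ with
$\zeros\cap\exc(a,b)=\emptyset$. Let $\beta$ be obtained by replacing them
with $a+r$ and $b-r$, where $1\le r\le b$. Then $M^\alpha_k$ generates
$M^\beta_k$.
\end{quote}

\begin{proposition}\label{p:gen}
If $\zeros\cap\exc(\lambda)=\emptyset$, then $M^\lambda_k$ generates $M^\mu_k$
for every $\mu\dom\lambda$.
\end{proposition}
\begin{proof}
The hypothesis implies that $\zeros\cap\exc(\lambda_1,\lambda_2)=\emptyset$,
and that every element of $\zeros$ exceeds $\lambda_3$. Consider compositions
$\alpha$ of $n$ with the following properties:
\begin{enumerate}
\item[(i)] $M^\lambda_k$ generates $M^\alpha_k$;
\item[(ii)] each $\alpha_t$ lies weakly between $\lambda_t$ and $\mu_t$, and
$\alpha_2\le\mu_2$;
\item[(iii)] $\alpha_1+\cdots+\alpha_t\le\mu_1+\cdots+\mu_t$ for all $t$.
\end{enumerate}
Such compositions exist. If $\lambda_2\le\mu_2$, take $\alpha=\lambda$.
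Otherwise take
$\alpha=(\lambda_1+\lambda_2-\mu_2,\ \mu_2,\ \lambda_3,\ \lambda_4,\ldots)$,
applying the rule to the first two rows of $\lambda$.

Choose such an $\alpha$ with $\sum_t|\alpha_t-\mu_t|$ least, and suppose
$\alpha\ne\mu$. Let $j$ be the least index with $\alpha_j>\mu_j$. By (ii) and
(iii), $j\ge3$, and there is an $i<j$ with $\alpha_i<\mu_i$. By (ii),
\[
\alpha_i\ge\lambda_i\ge\lambda_j\ge\alpha_j\ge1\qquad\text{and}\qquad
\alpha_j\le\lambda_3 .
\]
Hence $\zeros\cap\exc(\alpha_i,\alpha_j)=\emptyset$, and the rule lets us move
one box from row $j$ to row $i$. This preserves (i) and (ii). It preserves
(iii) as well: by the choice of $j$, the inequality in (iii) was strict for
$i\le t<j$. The new composition is closer to $\mu$, a contradiction. So
$\alpha=\mu$.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\subsection{Proof of Theorem~\ref{t:equiv}}
Proposition~\ref{p:gen} gives (6)$\Rightarrow$(4). Proposition~\ref{p:123}
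gives (4)$\Rightarrow$(1) and the equivalence of (1), (2) and (3). Finally
\S\ref{ss:necend} gives (1)$\Rightarrow$(6). It remains to deal with (5). Let
$\mathcal{D}_k$ be the centralizer of $\End_{\hecke_k}M^\lambda_k$ in
$\End_kM^\lambda_k$. It contains the image of $\hecke_k$.

(5)$\Rightarrow$(1). By (P3), $\mathcal{D}_k$ is the solution space of a
system of linear equations defined over $A$. Its dimension is therefore at
least that of $\mathcal{D}_{\mathbb{Q}(v)}$. The latter is at least $N$, since
(6), and hence (1), holds over $\mathbb{Q}(v)$. Under (5), the $N$ elements
$T_w$, $w\in B(\lambda)$, span $\mathcal{D}_k$. So they are linearly
independent.

(4)$\Rightarrow$(5). The image of $\hecke_k$ has dimension $N$ by (1), so it
is enough to show that $\dim\mathcal{D}_k\le N$. We first extend each
$\theta\in\mathcal{D}_k$ to all the $M^\mu_k$, $\mu\dom\lambda$, by a standard
argument \cite[\S14]{af}. Set
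\[
\theta_\mu\Bigl(\sum_i\phi_i(\xi_i)\Bigr):=\sum_i\phi_i(\theta\xi_i),
\]
where the $\phi_i\colon M^\lambda_k\to M^\mu_k$ are homomorphisms and
$\xi_i\in M^\lambda_k$. By (4), every element of $M^\mu_k$ has the form shown.
By (4) and (P2), the homomorphisms $\psi\colon M^\mu_k\to M^\lambda_k$ have no
non-zero common kernel. Since
$\psi\bigl(\sum\phi_i(\theta\xi_i)\bigr)=\theta\psi\bigl(\sum\phi_i(\xi_i)\bigr)$
for each such $\psi$, the map $\theta_\mu$ is well defined. Clearly
$\theta_\lambda=\theta$, and $\theta_\mu\phi=\phi\theta_\nu$ for every
homomorphism $\phi\colon M^\nu_k\to M^\mu_k$ with $\mu,\nu\dom\lambda$.

The $N$ scalars
\[
\langle\theta_\mu(x_\mu T_g),\,x_\mu T_{g'}\rangle,\qquad
\mu\dom\lambda,\quad g,g'\in D_\mu,
\]
depend linearly on $\theta$. Suppose they all vanish. We show by downward
induction on $\mu$ that $\theta_\mu=0$. Let $\phi\colon M^\nu_k\to M^\mu_k$ be
a homomorphism, with $\nu$ strictly dominating $\mu$. Then
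$\theta_\mu\phi=\phi\theta_\nu=0$ and
$\phi^\dagger\theta_\mu=\theta_\nu\phi^\dagger=0$. So
$\langle\theta_\mu\xi,\eta\rangle=0$ whenever $\xi$ or $\eta$ lies in the
image of $\phi$. By (P4), $\langle\theta_\mu\xi,\eta\rangle=0$ for all $\xi$
and $\eta$, and so $\theta_\mu=0$. In particular $\theta=0$. Hence
$\dim\mathcal{D}_k\le N$.\qed

\subsection{Proof of Theorem~\ref{t:main}}
Spanning was shown in \S\ref{ss:cell}. Let $\mathfrak{a}\subseteq A$ be the
ideal of $N\times N$ minors of $R$, and put
$\Psi:=\prod_{m\in\exc(\lambda)}\Phi_m(q)$. Apply the equivalence of (1) and
(6) in Theorem~\ref{t:equiv} to the residue fields of $A$. It shows that a
prime ideal of $A$ contains $\mathfrak{a}$ if and only if it contains $\Psi$.
Since $A$ is Noetherian, there is a $t$ with $\Psi^t\in\mathfrak{a}$ and
$\mathfrak{a}^t\subseteq\Psi A$.

By McCoy's theorem \cite{mccoy}, $R$ is injective over $k$ if and only if no
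non-zero element of $k$ is annihilated by $\mathfrak{a}$. By the two
containments, this is so if and only if $\Psi$ is a non-zero-divisor in $k$,
that is, if and only if each of its factors is one.\qed

\subsection{Proof of Corollary~\ref{c:group}}
For $m\ge2$, the integer $\Phi_m(1)$ is the prime $p$ if $m$ is a power of
$p$, and is $1$ if $m$ is not a prime power. So the criterion in
characteristic $p$ is that no power of $p$ belongs to $\exc(\lambda)$. This
certainly holds if $\lambda_2<p$.

Let $\lambda_2\ge p$. If $p$ is odd, then $p\notin\exc(\lambda)$ is equivalent
to (b), and in that case the higher powers of $p$ exceed $\lambda_2$. If
$p=2$, then $2\notin\exc(\lambda)$ means that $\lambda_3\le1$ and that
$\lambda_1-\lambda_2$ is odd. For $\lambda_2=2$ and $\lambda_2=3$ this gives
(b) and (c). For $\lambda_2\ge4$ we also need $4\notin\exc(\lambda)$, which
forces $\lambda_2=4$ and gives (d).

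If $\lambda_2\ge4$, then $3\in\exc(\lambda)$. If $\lambda_2\le3$, then
$\exc(\lambda)\subseteq\{2,3\}$. So $B(\lambda)$ is a basis over all rings
exactly when $\exc(\lambda)$ is empty. By \eqref{e:omit}, this happens for the
shapes listed and no others.\qed

\section{Applications to tensor space and determinantal ideals}

In this section $k$ is a field of characteristic $p>0$, and $v=1$.

\subsection{Proof of Corollary~\ref{c:tensor}}
Put $\lambda=\lambda(n,d)$. By \cite[\S4.1]{rss}, the ideal $J(n,d)$ is
spanned by the $C_w$ whose RSK-shapes have more than $d$ rows. That is,
$J(n,d)=J(\lambda)_k$. So we need to know when one of (a)--(d) of
Corollary~\ref{c:group} holds.

The $d$ parts of $\lambda$ differ from one another by at most $1$, and
$\lambda_2=\lceil(n-1)/d\rceil$. Each of (b)--(d) requires $p$ to divide
$\lambda_1-\lambda_2+1$. This forces $p=2$ and $\lambda_1=\lambda_2+1\ge3$.
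The condition $\lambda_3\le1$ then forces $d=2$. Of the shapes $(b+1,b)$ with
$b\ge2$, only $(3,2)$ and $(4,3)$ satisfy one of (b)--(d).\qed

\subsection{Proof of Corollary~\ref{c:det}}
We first recall why the right side of \eqref{e:dep} equals
$\sum_{\mu\dom\lambda}I^\mu$, the sum being over partitions of $n$. By
\cite[Lemma~2.1 and Proposition~2.2]{bc}, it is the sum of the $I^\nu$ over
the partitions $\nu$, of any size, whose partial sums are at least those of
$\lambda$. If $|\nu|>n$, then removing the last box of the last row of $\nu$
preserves this condition. It can only enlarge $I^\nu$, because
$I_t\subseteq I_{t-1}$. So \eqref{e:dep} holds if and only if
$I^\mu\subseteq I^\lambda$ for all $\mu\dom\lambda$.

Let $Y$ be a generic $n\times n$ matrix, and identify $w\in\Sn$ with the
monomial $\prod_iY_{i,iw}$. This identifies $k\Sn$ with the space of
polynomials of degree one in each row and in each column of $Y$. The products
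of minors of shape $\mu$ in this space are the elements $\pm gy_\mu g'$, with
$g,g'\in\Sn$. Since $I^\lambda(Y)$ is generated in degree $n$ by such products
of minors of shape $\lambda$, and these are homogeneous in each row and
column,
\[
I^\lambda(Y)\cap k\Sn=k\Sn\,y_\lambda\,k\Sn .
\]
The automorphism $w\mapsto\operatorname{sgn}(w)w$ exchanges $x_\mu$ and
$y_\mu$. By Theorem~\ref{t:equiv} and Corollary~\ref{c:group}, it follows that
$y_\mu\in I^\lambda(Y)$ for all $\mu\dom\lambda$ if and only if one of
(a)--(d) holds.

Suppose one of them holds. Any product of minors of $X$ of shape $\mu$ is the
image of $y_\mu$ under a substitution $Y_{ij}\mapsto X_{r_is_j}$, in which row
and column indices may be repeated. Such a substitution carries $I^\lambda(Y)$
into $I^\lambda(X)$. So $I^\mu\subseteq I^\lambda$ for all $\mu\dom\lambda$,
and \eqref{e:dep} holds.

Suppose none of them holds, and let $r,s\ge n$. Take for $Y$ a submatrix of
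$X$. Some $y_\mu$ with $\mu\dom\lambda$ lies outside $I^\lambda(Y)$. It lies
outside $I^\lambda(X)$ as well, as one sees by setting the other entries of
$X$ to zero. So \eqref{e:dep} fails.

Finally, a rectangle $(t^j)$ with $j\ge2$ has $\lambda_1-\lambda_2+1=1$, and
so satisfies none of (b)--(d). It satisfies (a) exactly when $p>t$.\qed

\end{document}
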